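\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Wild quotients and the $D$--module length of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=R/I$ be a reduced equidimensional quotient of codimension $c$ of a
polynomial or power series ring of characteristic $p$. Katzman, Ma, Smirnov and
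Zhang, and later Hunter and Witt, asked whether the $D_R$--module length of
$H^c_I(R)$ is bounded by the sum of the Frobenius stable dimensions of the top
local cohomology modules of the local rings of $A$. We show that, in every
positive characteristic, the length is not bounded by any function of this sum.
This holds already for normal local domains of dimension three and for normal
graded domains of dimension four, the smallest dimensions possible. We also give
explicit counterexamples among hypersurfaces and among $F$--pure
Cohen--Macaulay surfaces.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the extent to which the length of a local cohomology
module can be read off from the fixed points of Frobenius. Let $k$ be an
algebraically closed field of characteristic $p>0$, let $R$ be a polynomial or
power series ring in $n$ variables over $k$, and let $\mm$ be the ideal of the
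variables. Lyubeznik \cite{Lyu} proved that every module $H^j_I(R)$ has finite
length $\ell_D$ over the ring $D_R$ of $k$--linear differential operators. One
would like to estimate this length in terms of the singularities of $A=R/I$.

Suppose that $A$ is reduced and equidimensional of dimension $d\geq1$. For a
prime $P$ of $A$, let $\sigma_P(A)$ be the dimension of the Frobenius stable
part of the top local cohomology module of $A_P$ (see \ref{sec.stable}), and put
\[
    s(A)=\sum_{P\in\Spec A}\sigma_P(A).
\]
A minimal prime contributes $1$ to this sum, and any other prime at which $A$ is
$F$--rational contributes $0$. Katzman, Ma, Smirnov and Zhang proved that
\begin{equation}\label{eq.isolated}
    \ell_D\bigl(H^{n-d}_I(R)\bigr)=s(A)
    \quad\text{if $\mm$ is the only non-$F$--rational point of $A$}
\end{equation}
(\cite[Theorem 4.3]{KMSZ}; see also Bitoun \cite{Bit}). They also proved that
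the length is at most $s(A)$ if $I$ is homogeneous, $d\geq2$, and the
non-$F$--rational locus has dimension at most one \cite[Theorem 4.8]{KMSZ}. They
asked whether such a bound persists over power series rings, or without the
restriction on that locus \cite[p.~8563]{KMSZ}. Hunter and Witt
\cite[Question 2.2.3]{HW} recently posed the general problem, which in our
notation is whether one always has
\begin{equation}\label{eq.question}
    \ell_D\bigl(H^{n-d}_I(R)\bigr)\leq s(A)+\sigma_\mm(A).
\end{equation}

Our main result answers these questions in the negative. It shows that no
function of the right hand side of \eqref{eq.question} bounds the length, even
for normal domains.

\begin{theorem}\label{thm.main}
Put $e=1$ if $p\geq5$, $e=2$ if $p=3$, and $e=3$ if $p=2$. For every $N\geq1$,
and in each of the three settings below, there is a normal domain $A=R/I$ of
dimension $d$ such that $\sigma_P(A)=0$ for all maximal ideals $P$, and
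\[
    s(A)=e+1,\qquad \ell_D\bigl(H^{n-d}_I(R)\bigr)\geq N.
\]
\begin{enumerate}
\item $R$ is a power series ring, $d=3$, and the singular locus of $A$ has
dimension one.
\item $R$ is a polynomial ring, $d=3$, and the singular locus of $A$ has
dimension one.
\item $R$ is a standard graded polynomial ring, $I$ is homogeneous, $d=4$, and
the singular locus of $A$ has dimension two.
\end{enumerate}
\end{theorem}

Thus neither the grading nor the condition on the non-$F$--rational locus can be
removed from \cite[Theorem 4.8]{KMSZ}. The two results of \cite{KMSZ} quoted
above also show that the dimensions in (1) and (3) are the smallest possible for
normal domains.

The number $\sigma_\mm(A)$ detects the copies of $H^n_\mm(R)$ which are
\emph{quotients} of $H^{n-d}_I(R)$. The module $H^n_\mm(R)$ is not injective as
an $F$--module \cite[Example 4.8]{Ma}, and this was identified in \cite{KMSZ} as
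the obstacle to extending their proof. We use wild group actions to place many
copies of $H^n_\mm(R)$ underneath composition factors supported on a curve,
where $\sigma_\mm$ does not detect them. Our rings are invariants of a group $G$
with a normal subgroup $G_0$ fixing that curve. The length is governed by
$H^2(G,\FF_p)$, whereas $\sigma_\mm$ is governed by $H^2(G/G_0,\FF_p)$. The
first can be large while the second vanishes.

Section 2 reviews the passage from Frobenius actions to $D_R$--modules and
collects the properties of stable dimension that we need.

Section 3 treats rings of invariants. Group cohomology gives an upper bound for
the stable dimension and a lower bound for the length.

Section 4 constructs actions for which these two bounds are far apart, and
proves Theorem \ref{thm.main}.

Section 5 gives explicit two-dimensional counterexamples. For instance, for any
$q=p^e>1$ the series $f=x(z^q-x^{q-1}y^{q-1}z+x^qy-xy^q)$ in $R=k[[x,y,z]]$ has
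$\ell_D(H^1_{(f)}(R))=e+3$, while the right hand side of \eqref{eq.question}
is~$3$. We also show that $F$--purity does not restore the bound.

\section{Frobenius actions: a short review}
Throughout, $k$ and $R$ are as in the introduction. An \emph{action of $F^e$} on
a module is an additive endomorphism $F^e$ with $F^e(rx)=r^{p^e}F^e(x)$. For
$e=1$ we speak of a \emph{Frobenius action}, and we write $H^F$ for the
$\FF_p$--vector-space of fixed elements of a module $H$.

\subsection{Unit modules}
A \emph{unit $R[F^e]$--module} is an $R$--module $M$ with an isomorphism
$F^{e*}M\cong M$. Such a module has a natural $D_R$--structure, for which all
maps of unit modules are linear. This structure is unchanged when $F^e$ is
replaced by a power, and it is the usual one on local cohomology; see
\cite[Section 5]{Lyu} and \cite[Section 3]{Bli}. Hence a strict chain of unit
submodules, for any $e$, gives a lower bound for $\ell_D$.

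Let $L$ be a finitely generated $R$--module with an action of $F^e$. The action
gives a linear map $F^{e*}L\to L$. As $F^{e*}$ is exact, we obtain unit
$R[F^e]$--modules
\[
    \Hh_i(L)=\varinjlim\bigl(\Ext^{n-i}_R(L,R)\to F^{e*}\Ext^{n-i}_R(L,R)
    \to F^{2e*}\Ext^{n-i}_R(L,R)\to\cdots\bigr).
\]
This is a global form of Lyubeznik's construction \cite[Section 4]{Lyu}.

\begin{proposition}\label{prop.H}
The contravariant functors $\Hh_i$ have the following properties.
\begin{enumerate}
\item An exact sequence $0\to L'\to L\to L''\to0$ compatible with $F^e$ gives an
exact sequence of unit modules
\[
 \cdots\to\Hh_i(L'')\to\Hh_i(L)\to\Hh_i(L')\to\Hh_{i-1}(L'')\to\cdots.
\]
\item $\Hh_i(R/J)=H^{n-i}_J(R)$ for the natural action on $R/J$.
\item $\Hh_i(L)=0$ if $i<0$, if $i>\dim L$, if the action is nilpotent, or if
$L$ is Cohen--Macaulay of pure dimension different from $i$.
\item $\Hh_i(L)\neq0$ if $F^{e*}L\to L$ is surjective at the generic point of an
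$i$--dimensional component of the support of $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is the limit of the long exact sequences of $\Ext$. Part (2) holds
because $F^{je*}(R/J)=R/J^{[p^{je}]}$. In (3), either the $\Ext$ module vanishes
or all sufficiently long compositions of transition maps do. For (4), localize
at the given prime $P$, which has height $n-i$. The functor
$\Ext^{n-i}_{R_P}(-,R_P)$ is exact and faithful on modules of finite length. So
the localized transition maps are injections between nonzero modules.
\end{proof}

\subsection{Stable dimension}\label{sec.stable}
Let $(B,\nn)$ be a Noetherian local ring of characteristic $p$ and dimension
$h$. Choose a coefficient field $K$ of $\widehat B$, and give $H=H^h_\nn(B)$ its
natural Frobenius action. One defines
\[
    H_s=\bigcap_{j\geq0}K\cdot F^j(H),\qquad \sigma(B)=\dim_KH_s,
\]
where $K\cdot F^j(H)$ denotes the $K$--span. We put $\sigma_P(A)=\sigma(A_P)$,
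and use the notations $\sigma_x(X)$ and $s(X)$ for schemes as well. The next
lemma expresses $\sigma(B)$ through the strict henselization $B^\sh$. In
particular, the choice of $K$ is immaterial.

\begin{lemma}\label{lem.fixed}
For every field extension $K'$ of $K$ one has
$\sigma(K'\ctensor_K\widehat B)=\sigma(B)$. Moreover,
$\sigma(B)=\dim_{\FF_p}H^h_\nn(B^\sh)^F$.
\end{lemma}
\begin{proof}
The top local cohomology of $K'\ctensor_K\widehat B$ is $H'=K'\otimes_KH$, and
$K'\cdot F^j(H')=K'\otimes_K(K\cdot F^j(H))$. Extension of the field commutes
with intersections of subspaces, so $H'_s=K'\otimes_KH_s$.

Now take $K'=\overline K$. By Hartshorne and Speiser \cite[Theorem 1.12]{HS},
the space $H'_s$ is finite-dimensional and $F$ is bijective on it. By
Dieudonn\'e's lemma \cite[p.~233]{Die}, such a space has a basis of fixed
elements. Every fixed element of $H'$ lies in $H'_s$, so
$\dim_{\FF_p}(H')^F=\sigma(B)$. Finally, a fixed element $\xi$ equals $F^j(\xi)$
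for all $j$. It therefore lies in $K^\sep\otimes_KH=H^h_\nn(B^\sh)$.
\end{proof}

\begin{lemma}\label{lem.zero}
Let $(B,\nn)$ be as above.
\begin{enumerate}
\item If $\widehat B\cong T[[w]]$ for a complete local ring $T$, then
$\sigma(B)=0$. This applies to regular local rings of positive dimension.
\item Let $P$ be a prime of $B[x]$ lying over $\nn$. Then $\sigma(B[x]_P)$
equals $\sigma(B)$ if $P=\nn B[x]$, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem.fixed} we may assume that the residue field is
algebraically closed. We have $H=\bigoplus_{j\geq1}H^{h-1}_{\nn_T}(T)\,w^{-j}$,
and $F$ sends the $j$th summand to the $pj$th. Considering the smallest index
that occurs in an element, we see that no nonzero element is fixed.

(2) If $P=\nn B[x]$, the completion of $B[x]_P$ is $K(x)\ctensor_K\widehat B$,
and Lemma \ref{lem.fixed} applies. Otherwise put
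$T=\overline K\ctensor_K\widehat B$. A prime of $T[x]$ over $P$ has the form
$(\nn_T,x-\lambda)$. So there is a flat local map $B[x]_P\to T[[x-\lambda]]$
between rings of the same dimension. It extends to a faithfully flat map from
the strict henselization of $B[x]_P$, which is injective on top local
cohomology. Now apply (1) and Lemma \ref{lem.fixed}.
\end{proof}

Below, the cohomology of a scheme with coefficients in $\FF_p$ is \'etale
cohomology, and a tilde indicates reduced cohomology.

\begin{lemma}\label{lem.AS}
Let $B$ be strictly henselian of dimension $h\geq1$, with punctured spectrum
$U$. Then $\sigma(B)\leq\dim\widetilde H^{h-1}(U,\FF_p)$. If $B$ is
Cohen--Macaulay, then equality holds and $\widetilde H^j(U,\FF_p)=0$ for
$j<h-1$.
\end{lemma}
\begin{proof}
As $B$ is strictly henselian, the $j$th cohomology of $\FF_p$ with support at
the closed point is $\widetilde H^{j-1}(U,\FF_p)$. The Artin--Schreier sequence
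therefore gives exact sequences
\[
    H^{j-1}_\nn(B)\longrightarrow\widetilde H^{j-1}(U,\FF_p)\longrightarrow
    H^j_\nn(B)\xrightarrow{\ F-1\ }H^j_\nn(B).
\]
All assertions follow from these and Lemma \ref{lem.fixed}.
\end{proof}

\section{Group actions and local cohomology}

\subsection{Stable dimension of invariants}
An action of a finite group is called \emph{free} if all of its inertia groups
are trivial.

\begin{proposition}\label{prop.sigma}
Let $B^\Gamma\subseteq B$ be a finite extension of strictly henselian Noetherian
local rings of dimension $h$, where $\Gamma$ is a finite group acting on $B$.
Let $U$ be the punctured spectrum of $B$, and assume that $\sigma(B)=0$.
\begin{enumerate}
\item If $p$ does not divide $|\Gamma|$, then $\sigma(B^\Gamma)=0$.
\item If $B$ is Cohen--Macaulay, $h\geq2$, and $\Gamma$ acts freely on $U$, then
the natural map $H^{h-1}(\Gamma,\FF_p)\to H^{h-1}(U/\Gamma,\FF_p)$ is bijective.
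Hence
\[
    \sigma(B^\Gamma)\leq\dim H^{h-1}(\Gamma,\FF_p),
\]
with equality if $B^\Gamma$ is Cohen--Macaulay.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) the ring $B^\Gamma$ is a direct summand of $B$. Its top local cohomology
thus embeds into that of $B$, compatibly with $F$, and Lemma \ref{lem.fixed}
applies. In (2), Lemma \ref{lem.AS} shows that $U$ is connected and that
$H^j(U,\FF_p)=0$ for $0<j\leq h-1$. The Hochschild--Serre spectral sequence of
the \'etale Galois cover $U\to U/\Gamma$ gives the bijection. Now apply Lemma
\ref{lem.AS} to $B^\Gamma$.
\end{proof}

\subsection{Composition factors from group cohomology}
The comparison of group cohomology with the local cohomology of invariants goes
back to Ellingsrud and Skjelbred \cite{ES}, who used it to compute depth. Here
we keep track of the Frobenius action.

\begin{proposition}\label{prop.length}
Let a finite group $G$ act on a smooth affine $k$--domain $S$ of dimension
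three, and write $A=S^G=R/I$ with $R$ a polynomial ring. Assume that the closed
points whose stabilizer has order divisible by $p$ lie on a curve, and that $G$
fixes a closed point $o$ with image $\mm$. Let $\Kk\subseteq H^2(G,\FF_p)$ be a
subspace whose restriction to the stabilizer of every closed point other than
$o$ is zero. Then the unit $R[F]$--module $H^{n-3}_I(R)$ has a subquotient
isomorphic to $H^n_\mm(R)^{\oplus\dim\Kk}$.
\end{proposition}
\begin{proof}
Let $C^\bullet$ be the standard complex of inhomogeneous cochains of $G$ with
values in $S$, with cocycles $Z^i$ and coboundaries $B^i$. Each $C^i$ is a
finite direct sum of copies of $S$. The differentials are $A$--linear and
commute with Frobenius. By Proposition \ref{prop.H}(3), $\Hh_j(C^i)=0$ for
$j\neq3$.

Let $y$ be a closed point of $\Spec S$, with stabilizer $G_y$ and image $x$ in
$\Spec A$. Flatness of completion and Shapiro's lemma give
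\begin{equation}\label{eq.shapiro}
    \widehat A_x\otimes_AH^i(G,S)=H^i(G_y,\widehat S_y).
\end{equation}
In particular $H^1(G,S)$ has dimension at most one, so $\Hh_2(H^1(G,S))=0$.
Apply Proposition \ref{prop.H}(1) to the four sequences
\begin{align*}
 &0\to A\to C^0\to B^1\to0, & &0\to B^1\to Z^1\to H^1(G,S)\to0,\\
 &0\to Z^1\to C^1\to B^2\to0, & &0\to B^2\to C^2\to C^2/B^2\to0.
\end{align*}
In this order, they yield the four maps
\begin{equation}\label{eq.chain}
    H^{n-3}_I(R)=\Hh_3(A)\twoheadrightarrow\Hh_2(B^1)\hookleftarrow\Hh_2(Z^1)
    \cong\Hh_1(B^2)\cong\Hh_0(C^2/B^2).
\end{equation}

Let $L$ be the $A$--submodule of $H^2(G,S)\subseteq C^2/B^2$ generated by the
image of $\Kk$. Its generators are fixed by $F$, so $L$ is $F$--stable. By
\eqref{eq.shapiro} and the hypothesis on $\Kk$, the generators vanish at every
closed point other than $\mm$. Thus $L$ has finite length. Evaluation at $o$ is
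a $G$--equivariant ring map $S\to k$. The induced map
\[
    H^2(G,S)\to H^2(G,k)=H^2(G,\FF_p)\otimes k
\]
carries $L$ onto $\Kk\otimes k\cong(R/\mm)^{\oplus\dim\Kk}$, compatibly with
$F$. The functor $\Hh_{-1}$ is zero, and $\Hh_1$ vanishes on modules of finite
length. Therefore we get
\[
    \Hh_0(C^2/B^2)\twoheadrightarrow\Hh_0(L)\hookleftarrow\Hh_0(\Kk\otimes k)
    =H^n_\mm(R)^{\oplus\dim\Kk}.
\]
Together with \eqref{eq.chain}, this proves the proposition.
\end{proof}

\section{Length on a wild quotient}
Fix $N\geq1$. Let $e$ be as in Theorem \ref{thm.main} and put $q=p^e$, so that
$q\geq5$. We construct one projective threefold from which all three parts of
the theorem follow.

\subsection{The group}
Let $\lambda\in\mu=\FF_q^\times$ act on $V=\FF_q^N$ by multiplication by
$\lambda$, and on $G_0=\FF_q$ by multiplication by $\lambda^{-1}$. Put
\[
    G=(G_0\times V)\rtimes\mu,\qquad \Gamma=G/G_0=V\rtimes\mu.
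\]

\begin{lemma}\label{lem.group}
One has $H^2(\Gamma,\FF_p)=0$, while the kernel $\Kk$ of the restriction
$H^2(G,\FF_p)\to H^2(G_0,\FF_p)$ has dimension at least $eN$.
\end{lemma}
\begin{proof}
As $|\mu|$ is prime to $p$, the cohomology of $\Gamma$ and of $G$ is the
$\mu$--invariant part of that of $V$ and of $G_0\times V$, respectively. Let
$V^*=H^1(V,\FF_p)=\Hom(V,\FF_p)$, and define $G_0^*$ likewise. The characters of
$\mu$ on $V^*\otimes k$ are $\lambda^{-p^i}$ for $0\leq i<e$, each with
multiplicity $N$. Those on $G_0^*\otimes k$ are $\lambda^{p^i}$ for
$0\leq i<e$.

The $\mu$--module $H^2(V,\FF_p)$ is an extension of $\bigwedge^2V^*$ by $V^*$.
For the first claim it therefore suffices that $q-1$ divides none of the numbers
$p^i$ and $p^i+p^j$ with $0\leq i,j<e$. Powers of $p$ are prime to $q-1>1$. The
remaining numbers are at most $2q/3$ if $p$ is odd and at most $3q/4$ if $p=2$.
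Since $q\geq5$, they are smaller than $q-1$.

By the K\"unneth formula, $H^2(G,\FF_p)$ contains $(G_0^*\otimes V^*)^\mu$. This
space has dimension $eN$ and restricts to zero on $G_0$.
\end{proof}

\subsection{The threefold}
Choose distinct positive integers $m_0,\ldots,m_N$ prime to $p$ such that
$m_0\equiv-1$ and $m_1\equiv\cdots\equiv m_N\equiv1$ modulo $q-1$. The equations
\[
    y_i^q-y_i=x^{m_i}\qquad(0\leq i\leq N)
\]
define an \'etale cover of the affine $x$--line, on which
$G_0\times V=\FF_q^{N+1}$ acts by translations. The nonzero characters
$\FF_q^{N+1}\to\FF_p$ correspond to the Artin--Schreier covers
$y^p-y=\sum c_ix^{m_i}$ with $0\neq(c_i)\in\FF_q^{N+1}$. Each of these is
ramified at infinity, since the right hand side has degree prime to $p$. Hence
our cover is connected and totally ramified at infinity.

Let $Y_1$ be its smooth projective model. The substitutions
$(x,y_i)\mapsto(\lambda x,\lambda^{m_i}y_i)$, for $\lambda\in\mu$, extend the
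translations to a faithful action of $G$ on $Y_1$. Then $\Gamma$ acts faithfully
on $Y_2=Y_1/G_0$. Each of these curves has a unique point $\infty$ over
infinity, which is fixed by the whole group. All other points have stabilizer of
order prime to $p$, in $G$ and in $\Gamma$ respectively.

Let $G$ act diagonally on $Y=Y_1\times Y_1\times Y_2$, and let
\[
    \pi:Y\to X=Y/G
\]
be the quotient. It is a normal projective threefold. (For wild quotients of
products of two curves, see Lorenzini \cite{Lor}.) Put
$o=(\infty,\infty,\infty)$ and $W=\{\infty\}\times\{\infty\}\times Y_2$. An
element of $G\setminus G_0$ has finitely many fixed points on $Y$, and a
nontrivial element of $G_0$ has fixed locus $W$. Thus the inertia group $G_y$ of
a point $y\in Y$ is as follows:
\begin{enumerate}
\item[(a)] if $y\notin W$, then $|G_y|$ is prime to $p$, and $G_y=1$ unless $y$
is closed;
\item[(b)] if $y$ is the generic point of $W$, then $G_y=G_0$;
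\item[(c)] if $y\neq o$ is a closed point of $W$, then $G_y$ contains $G_0$ with
index prime to $p$;
\item[(d)] $G_o=G$.
\end{enumerate}

\begin{proposition}\label{prop.X}
The number $\sigma_x(X)$ is $1$ at the generic point of $X$, is $e$ at the
generic point of $\pi(W)$, and is $0$ at all other points. The corresponding
statement holds for $\Spec\widehat\Oo_{X,\pi(o)}$.
\end{proposition}
\begin{proof}
For $x=\pi(y)$ one has $\Oo_{X,x}^\sh=(\Oo_{Y,y}^\sh)^{G_y}$, and likewise for
the completions at closed points. The assertion at the generic point of $X$ is
clear. At any other point $\sigma(\Oo_{Y,y})=0$, by Lemma \ref{lem.zero}(1).

In case (a), Proposition \ref{prop.sigma}(1) gives $\sigma_x(X)=0$.

In case (b), $G_0$ acts freely on the punctured spectrum of the two-dimensional
regular ring $\Oo_{Y,y}^\sh$. The invariant ring is normal, hence
Cohen--Macaulay. Proposition \ref{prop.sigma}(2) gives
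$\sigma_x(X)=\dim H^1(G_0,\FF_p)=e$.

In cases (c) and (d), write $\widehat\Oo_{Y,y}=k[[u,v,w]]$ with local parameters
coming from the three factors. The group $G_0$ acts trivially on the third
factor, so its ring of invariants is
\[
    B=T[[w]],\qquad T=k[[u,v]]^{G_0}.
\]
As $T$ is normal of dimension two, $B$ is Cohen--Macaulay. By Lemma
\ref{lem.zero}(1), $\sigma(B)=0$. In case (c), $\widehat\Oo_{X,x}$ is the ring
of invariants of $B$ under a group of order prime to $p$, so $\sigma_x(X)=0$. In
case (d), the non-closed points of $\Spec k[[u,v,w]]$ have inertia contained in
$G_0$. Hence $\Gamma$ acts freely on the punctured spectrum of $B$. Proposition
\ref{prop.sigma}(2) and Lemma \ref{lem.group} now give
\[
    \sigma_{\pi(o)}(X)=\sigma(B^\Gamma)\leq\dim H^2(\Gamma,\FF_p)=0.
\]

Finally, the only non-maximal prime of $\widehat\Oo_{Y,o}$ with nontrivial
inertia is $(u,v)$, and the argument of case (b) applies to it. This proves the
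last assertion.
\end{proof}

For the graded case we also have to control the vertex of the cone over $X$.

\begin{lemma}\label{lem.vertex}
Frobenius is nilpotent on $H^3(X,\Oo_X)$.
\end{lemma}
\begin{proof}
For a Galois cover of smooth projective curves of degree $p$ with $b$ branch
points, the Deuring--Shafarevich formula \cite{Sub} relates the $p$--rank
$\gamma'$ of the cover to the $p$--rank $\gamma$ of the base:
\[
    \gamma'-1=p(\gamma-1)+b(p-1).
\]
The curve $Y_1$ is obtained from the projective line by a tower of such covers
with $b=1$. So it has $p$--rank zero, which means that $F$ is nilpotent on
$H^1(Y_1,\Oo_{Y_1})$. By the K\"unneth formula, $F$ is nilpotent on
$H^3(Y,\Oo_Y)$. The trace $\sum_{g\in G}g:\pi_*\Oo_Y\to\Oo_X$ commutes with $F$
and is generically surjective. Hence it induces a surjection
$H^3(Y,\Oo_Y)\to H^3(X,\Oo_X)$ compatible with $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
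We begin with (2). Let $\Spec A$ be any affine open neighborhood of $\pi(o)$ in
$X$, and write $A=R/I$ so that $\pi(o)$ is the point $\mm$. Proposition
\ref{prop.X} gives the stated values of $\sigma_P(A)$ and $s(A)$. It also shows
that $X$ is singular along $\pi(W)$. Since $X$ is normal, the singular locus has
dimension one.

By (a) and (c), the stabilizer of a closed point $y\neq o$ has its Sylow
$p$--subgroup contained in $G_0$. Restriction to a Sylow $p$--subgroup is
injective on cohomology with coefficients in $\FF_p$. So the space $\Kk$ of
Lemma \ref{lem.group} satisfies the hypothesis of Proposition \ref{prop.length}.
Therefore $H^{n-3}_I(R)$ has the unit subquotient $H^n_\mm(R)^{\oplus N}$, and
its length is at least $N$.

For (1), complete at $\mm$. The ring $\widehat A=k[[u,v,w]]^G$ is a normal
domain. Tensoring with $\widehat R$ is exact, preserves unit modules, commutes
with local cohomology, and leaves $H^n_\mm(R)$ unchanged. Thus the subquotient
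persists. The other assertions again follow from Proposition \ref{prop.X}.

For (3), let $A=R/I$ be the homogeneous coordinate ring of a projectively normal
embedding of $X$, of codimension $c$. For a variable $x_i\notin I$ we have
$A[x_i^{-1}]=A_i[x_i^{\pm1}]$, where $A_i=R_i/I_i$ is the coordinate ring of the
corresponding affine chart. In particular the singular locus of $A$ has
dimension two. By Lemma \ref{lem.zero}(2), $\sigma_P(A)=\sigma_x(X)$ if $P$ is
the homogeneous prime of a point $x\in X$, and $\sigma_P(A)=0$ if $P$ is not
homogeneous. Frobenius multiplies degrees by $p$, so a fixed element of
$H^4_\mm(A)$ lies in the degree zero part $H^3(X,\Oo_X)$. Lemma \ref{lem.vertex}
gives $\sigma_\mm(A)=0$. Hence $s(A)=s(X)=e+1$.

Choose $i$ such that the $i$th chart contains $\pi(o)$. By the proof of (2),
$H^c_{I_i}(R_i)$ has a strict chain of unit submodules of length $N$. By
faithful flatness, so does
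\[
    H^c_{I_i}(R_i)[x_i^{\pm1}]=H^c_I(R)[x_i^{-1}].
\]
The preimages of these submodules in $H^c_I(R)$ are $D_R$--submodules with
distinct localizations. Thus $\ell_D(H^c_I(R))\geq N$.
\end{proof}

\section{Examples}
If normality is not required, the length is unbounded already in dimension two,
and one can write down equations. In this section $q=p^e$ is no longer the
particular power fixed in Section 4.

\subsection{Hypersurfaces in a power series ring}
Let $e\geq1$ be arbitrary, let $R=k[[x,y,z]]$, and put
\[
    g=z^q-(xy)^{q-1}z+x^qy-xy^q,\qquad f=xg,\qquad A=R/(f).
\]
For $q=p$, equations such as $g$ are known from the work of Artin \cite{Art} and
of Lorenzini and Schr\"oer \cite{LS} on wild quotient singularities.

\begin{proposition}
The ring $A$ is reduced and its singular locus is a line. One has
$\sigma_\mm(A)=0$, $s(A)=3$ and $\ell_D(H^1_{(f)}(R))=e+3$.
\end{proposition}
\begin{proof}
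We proceed in three steps.

\textsc{Step 1}: \emph{the ring $T=R/(g)$.} At a singular point of $T$, the
equations $\partial g/\partial z=g=0$ give $xy=z=0$. The other two partial
derivatives are then $-y^q$ and $x^q$. So $T$ has an isolated singularity and is
a normal domain. The Eisenstein equations
\[
    u^q-x^{q-1}u=x,\qquad v^q-y^{q-1}v=y
\]
define an extension $S=k[[u,v]]$ of $k[[x,y]]$ of rank $q^2$. The group
$G=\FF_q$ acts on $S$ by $(u,v)\mapsto(u+\lambda x,v+\lambda y)$, freely on the
punctured spectrum. The element $z=yu-xv$ is invariant and satisfies $g=0$. This
embeds $T$ into $S^G$. Both rings are normal and have rank $q$ over $k[[x,y]]$,
so $T=S^G$. Proposition \ref{prop.sigma}(2) gives $\sigma(T)=e$, and
\eqref{eq.isolated} gives $\ell_D(H^1_{(g)}(R))=1+e$.

\textsc{Step 2}: \emph{the length.} The radical of $(x,g)$ is $P=(x,z)$. The
Mayer--Vietoris sequence reads
\[
    0\to H^1_{(x)}(R)\oplus H^1_{(g)}(R)\to H^1_{(f)}(R)\to H^2_P(R)\to0.
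\]
The modules $H^1_{(x)}(R)$ and $H^2_P(R)$ are $D_R$--simple, since both ideals
are generated by variables. Hence the length is $e+3$.

\textsc{Step 3}: \emph{the stable dimensions.} The ring $A$ has two minimal
primes and is regular outside $V(P)$. At $P$ it has two regular branches, so
$\sigma_P(A)=1$ by Lemma \ref{lem.AS}.

The punctured spectrum $U$ of $A$ is the union of the punctured spectra $U_1$ of
$R/(x)$ and $U_2$ of $T$, which meet in the single point $\eta=\Spec k((y))$.
The Mayer--Vietoris sequence for this closed cover gives
\[
    H^1(U,\FF_p)=\ker\bigl(H^1(U_1,\FF_p)\oplus H^1(U_2,\FF_p)\to
    H^1(\eta,\FF_p)\bigr).
\]
The first summand is zero by Lemmas \ref{lem.zero} and \ref{lem.AS}. The second
is $\Hom(G,\FF_p)$ by Proposition \ref{prop.sigma}(2). The only prime of $S$
over $\eta$ is $(u)$, so the $G$--cover of $U_2$ remains connected over $\eta$.
Thus $\Hom(G,\FF_p)$ injects into $H^1(\eta,\FF_p)$, and $H^1(U,\FF_p)=0$. By
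Lemma \ref{lem.AS}, $\sigma_\mm(A)=0$.
\end{proof}

\subsection{Irreducible hypersurfaces and $F$--pure surfaces}
Assume $q>2$, and let $a\in B=k[t]$ be square-free of degree $N\geq1$. Put
\[
    \widetilde B=B[z]/\bigl(z^q-a(z+1)\bigr),\qquad S=\widetilde B[x].
\]
The ring $\widetilde B$ is a domain by Eisenstein's criterion. It is smooth: the
derivative of the equation with respect to $z$ is $-a$, and where $a$ vanishes
we have $z=0$ and the derivative with respect to $t$ is $-a'\neq0$. Setting
$y=xz$, we consider the subrings
\[
    A_1=k[t,x,y]/\bigl(y^q-a\,x^{q-1}(x+y)\bigr)\ \subseteq\
    A_2=B\oplus xS\ \subseteq\ S.
\]
Both are free over $k[t,x]$, with bases $1,y,\ldots,y^{q-1}$ and
$1,xz,\ldots,xz^{q-1}$. Thus they are Cohen--Macaulay domains of dimension two.

\begin{proposition}
Let $A=R/I$ be either $A_1$ or $A_2$, with $R$ a polynomial ring. Then
$\sigma_P(A)=0$ for every maximal ideal $P$, and
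\[
    s(A)\leq q,\qquad \ell_D\bigl(H^{n-2}_I(R)\bigr)\geq q+N.
\]
If $a=t^N+t$ with $N$ divisible by $p$, then $A_2$ is $F$--pure.
\end{proposition}
\begin{proof}
Since $x^{q-1}S\subseteq A_1$, Frobenius is nilpotent on $A_2/A_1$. So $S/A$
surjects, with nilpotent kernel, onto $Q=S/A_2=\widetilde B/B$. This is a free
$B$--module with basis $z,\ldots,z^{q-1}$. The $e$th power of Frobenius is
triangular in this basis:
\begin{equation}\label{eq.triangular}
    F^e(bz^i)=b^qa^i\sum_{j=1}^i\binom ij z^j.
\end{equation}

\textsc{Step 1}: \emph{the length.} Proposition \ref{prop.H} gives an exact
sequence
\[
    0\to\Hh_2(S)\to H^{n-2}_I(R)\to\Hh_1(Q)\to0
\]
with $\Hh_2(S)\neq0$. By \eqref{eq.triangular}, $Q$ has an $F^e$--stable
filtration with quotients $Q_1,\ldots,Q_{q-1}$, where $Q_i$ is $B$ with the
action $b\mapsto a^ib^q$. Hence $\Hh_1(Q)$ is filtered by the modules
$\Hh_1(Q_i)$, which are nonzero by Proposition \ref{prop.H}(4). Moreover,
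$Q_{q-1}$ is isomorphic to the ideal $aB$ with its natural action. This gives
\[
    0\to\Hh_1(B)\to\Hh_1(Q_{q-1})\to\Hh_0(B/aB)\to0.
\]
The first term is nonzero and the last is a direct sum of $N$ nonzero modules.
Altogether the length is at least $1+(q-1)+N$.

\textsc{Step 2}: \emph{the stable dimensions.} The zero ideal contributes $1$ to
$s(A)$, and $A[x^{-1}]=S[x^{-1}]$ is regular. It remains to consider a prime $P$
on the line $V(x)=\Spec B$, of height $h=1$ or $2$. We pass to the strict
henselization at $P$. Then $S$ becomes a product of regular local rings of
dimension $h$, so $H^h_P(S)^F=0$ and the sequence
\[
    0\to H^{h-1}_P(S/A)\to H^h_P(A)\to H^h_P(S)
\]
is exact. Therefore $H^h_P(A)^F$ embeds into $H^{h-1}_P(Q)^F$.

If $h=1$, then $H^0_P(Q)$ is a vector-space of dimension $q-1$ over $k(t)^\sep$.
Fixed vectors that are independent over $\FF_p$ are independent over this field,
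so $\sigma_P(A)\leq q-1$.

If $h=2$, an element of $H^1_P(Q)$ has the form $\sum c_iz^i$ with
$c_i\in k(t)/B_P$. Suppose that it is nonzero and fixed. Let $i$ be the largest
index with $c_i\neq0$, let $m\geq1$ be the pole order of $c_i$, and let
$\nu\in\{0,1\}$ be the order of $a$ at $P$. By \eqref{eq.triangular},
$a^ic_i^q=c_i$, whence $(q-1)m=i\nu$. This forces $i=q-1$ and $m=\nu=1$. Since
$q>2$, we can next compare the coefficients of $z^{q-2}$:
\[
    a^{q-2}c_{q-2}^q=c_{q-2}+c_{q-1}.
\]
This rules out $c_{q-2}=0$. If $c_{q-2}$ has pole order $m'\geq1$, then the left
side has pole order $qm'-q+2>m'$, and the right side has pole order at most
$m'$. This contradiction shows that $\sigma_P(A)=0$.

\textsc{Step 3}: \emph{$F$--purity.} Now $a'=1$. The element $z+1$ is a unit of
$\widetilde B$, and $a=z^q/(z+1)$. So $\widetilde B$ is \'etale over
$k[z,(z+1)^{-1}]$, and the form
\[
    \omega=\frac{da}{a}=-\frac{dz}{z+1}
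\]
generates $\Omega^1_{\widetilde B/k}$. Using the Cartier operator $\mathcal C$,
define a $p^{-1}$--linear map $\varphi:\widetilde B\to\widetilde B$ by
$\mathcal C(b\omega)=\varphi(b)\omega$. Since $\omega$ is logarithmic,
$\varphi(1)=1$. The Cartier operator commutes with separable field extensions,
and $\omega$ comes from $k(t)$. Hence
$\varphi(B)\subseteq\widetilde B\cap k(t)=B$. Extend $\varphi$ to $S$ by sending
$bx^j$ to $\varphi(b)x^{j/p}$ if $p$ divides $j$, and to zero otherwise. This is
a Frobenius splitting of $S$ which preserves $A_2=B\oplus xS$.
\end{proof}

\end{document}
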